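\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hardy spaces meet Riesz transforms on manifolds with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Fefferman--Stein characterization of $H^1$ on manifolds with ends. Let $L$ be the Laplace--Beltrami operator on a connected sum of finitely many complete non-compact manifolds of non-negative Ricci curvature. Then the heat maximal function of $f$ is integrable if and only if $f$ and $\nabla L^{-1/2}f$ are integrable. The ends may be parabolic and may have different volume growth, so the measure need not be doubling.

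The main inequality is much more general. It holds whenever the Ricci curvature is bounded below and Brownian motion leaves the negatively curved region in diffusive time. No global volume or heat kernel estimate is assumed. The proof combines the subharmonicity argument of Stein and Weiss with quantitative unique continuation. A surface with quadratically decaying curvature shows that the exit time condition cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and assumptions}

The classical space $H^1(\RR^n)$ can be described by maximal functions, by atoms, or by Riesz transforms. The third description, due to Stein and Weiss \cite{SW} and Fefferman and Stein \cite{FS}, says that $f\in H^1(\RR^n)$ exactly when $f$ and its Riesz transforms are integrable. We study this statement on Riemannian manifolds.

Throughout, $M$ is a complete connected Riemannian manifold of dimension $n\ge2$ and of infinite volume. We write $\mu$ for its measure, $V(x,r)=\mu(B(x,r))$, and $L\geq 0$ for the Laplace--Beltrami operator. Put
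\[
T_t=e^{-tL},\qquad P_t=e^{-t\sqrt L},\qquad \cR=\nabla L^{-1/2}.
\]
The Riesz transform $\cR$ is an isometry from $L^2(M)$ into the square integrable vector fields. For $f\in L^2(M)$ let
\[
M_Lf=\sup_{t>0}|T_tf|,\qquad P^*f=\sup_{t>0}|P_tf|,
\]
\[
\|f\|_{H^1_L}=\|M_Lf\|_1,\qquad \|f\|_{H^1_\cR}=\|f\|_1+\|\cR f\|_1 .
\]
The spaces $H^1_L(M)$ and $H^1_\cR(M)$ are obtained by completing the sets of those $f\in L^2(M)$ for which the respective norm is finite.

Suppose that $\mu$ is doubling and that the heat kernel has Gaussian upper bounds. Then $H^1_L(M)$ has an atomic decomposition \cite{HLMMY,SY}. Preisner, Sikora and Yan \cite{PSY} and Preisner and Sikora \cite{PS} made the atoms explicit for several classes of operators, with cancellation against harmonic functions. In particular, \cite{PS} treats a symmetric manifold $\RR^n\#\RR^n$, whose atoms are orthogonal to two bounded harmonic functions $h_\pm$. In the doubling and Gaussian setting one also knows that $\|f\|_{H^1_\cR}\le C\|f\|_{H^1_L}$, see \cite{Russ,AMR,SY}.

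Much less is known about the opposite inequality. It holds on stratified groups \cite{CG} and for some special operators, see \cite{KP} and the references there. Meda and Veronelli \cite{MV} proved a local version on manifolds of bounded geometry. The global question for manifolds is recorded as open in the introduction of \cite{MMV}. Some geometric restriction is needed, since on Damek--Ricci spaces the heat, Poisson and Riesz Hardy spaces are all different \cite{MMVV}. For the $L^p$ theory of $\cR$ on manifolds with ends see \cite{CCH,Ca,HS}. Chen, Li and Yan have recently studied Poisson area and non-tangential maximal functions on such manifolds. They ask whether $\cR$ characterizes the resulting Hardy space \cite[Remark 12.2]{CLY}.

We work with two assumptions. The first is that there are a $1$-Lipschitz function $\rho:M\to[1,\infty)$ and a constant $K\geq 0$ such that
\begin{equation}\tag{R}\label{R}
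\Ric\ge -K\rho^{-2}.
\end{equation}
Thus $\rho(x)$ is a scale below which the geometry near $x$ is under control. The second is that for every $R>1$ there is a smooth function $\tau_R$ on $\Omega_R=\{\rho<R\}$ with
\begin{equation}\tag{E}\label{E}
L\tau_R=1,\qquad 0\le\tau_R\le C_0R^2 .
\end{equation}
In other words, the mean exit time of Brownian motion from $\Omega_R$ is $O(R^2)$.

\subsection{The Fefferman--Stein inequality}

Our main result is the following.

\begin{Main}\label{A}
Assume \eqref{R} and \eqref{E}. There is $C=C(n,K,C_0)$ such that, for every $f\in L^2(M)$,
\[
\|P^*f\|_1\le\|M_Lf\|_1\le C\|P^*f\|_1\le C^2\big(\|f\|_1+\|\cR f\|_1\big).
\]
\end{Main}

The theorem requires neither the doubling condition, nor global heat kernel bounds, nor connectivity of annuli. The sets $\Omega_R$ may be unbounded. For instance, if $M$ satisfies \eqref{R} and \eqref{E}, then so does its product with any complete manifold of non-negative Ricci curvature. If $M$ is also doubling with Gaussian upper bounds, then Theorem \ref{A} and the results quoted above give $H^1_L(M)=H^1_\cR(M)$.

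Let us explain the proof. The argument of \cite{SW} rests on the subharmonicity of a power $q<1$ of the gradient of a harmonic function on $M\times(0,\infty)$. Under \eqref{R} this survives only below the height $t\simeq\rho(x)$. To deal with the remaining region we prove the inequality of Hardy type
\begin{equation}\label{hardy}
A(f):=\int_0^\infty\!\!\int_M\frac{|P_tf(x)|}{\rho(x)+t}\,d\mu(x)\,dt\le C\big(\|f\|_1+\|\cR f\|_1\big).
\end{equation}
On $\RR^n$, with $\rho(x)=1+|x|$, one would deduce \eqref{hardy} from the theorem of Fefferman and Stein. Here the order is reversed. The pair $(f,\cR f)$ determines the Cauchy data of $P_tf$ at $t=0$. Hence unique continuation in $t$ bounds the part of $A(f)$ below any fixed multiple of $\rho$, up to a small multiple of $A(f)$. Condition \eqref{E} then carries this bound to all heights.

\subsection{Manifolds with ends}

We write $M=M_1\#\cdots\#M_k$, $k\geq1$, if $M$ is the disjoint union of a compact set and of open sets $E_1,\dots,E_k$, where $E_j$ is isometric to $M_j\setminus K_j$ and $K_j\subset M_j$ is compact with non-empty interior. See \cite{GSC} for this setting.

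\begin{Main}\label{B}
Let $M=M_1\#\cdots\#M_k$. Suppose that each $M_j$ is complete, connected, non-compact and doubling, and that for some $o_j\in M_j$ it satisfies
\begin{equation}\label{ends}
T_t(x,y)\le\frac{C}{V(x,\sqrt t)},\qquad \Ric\ge-\frac{C}{(1+d(o_j,\cdot))^2}.
\end{equation}
Then $H^1_L(M)=H^1_\cR(M)$, and for $f\in L^2(M)$
\[
\|M_Lf\|_1\simeq\|P^*f\|_1\simeq\|f\|_1+\|\cR f\|_1 .
\]
\end{Main}

By \cite{LY}, the assumptions hold when all $M_j$ have non-negative Ricci curvature. In particular one can take $M_j=\RR^{n_j}\times N_j$ with $N_j$ compact of non-negative Ricci curvature and arbitrary $n_j\ge1$. Compact factors of any curvature are admissible too, see Remark \ref{compact}. No symmetry is needed, any of the ends may be parabolic, and $M$ is not doubling unless all $n_j$ are equal. Thus the question of \cite{CLY} has a positive answer for the Hardy spaces defined by maximal functions; see also Remark \ref{nt}. We do not consider area functions here.

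By duality we obtain a Fefferman--Stein decomposition of BMO.

\begin{Cor}\label{dual}
Let $M$ be as in Theorem \ref{B}. The bounded linear functionals on $H^1_L(M)$ are exactly those of the form $f\mapsto\int_M(fb+\cR f\cdot\beta)\,d\mu$, where $b$ is a bounded function and $\beta$ is a bounded vector field. For the symmetric manifold $\RR^n\#\RR^n$ of \cite{PS}, in the notation of that paper,
\[
H^1_{at}(\mu;h_+,h_-;2)=H^1_\cR(M),\qquad BMO(\mu;h_+,h_-;2)=L^\infty+\cR^*L^\infty .
\]
\end{Cor}

Finally, curvature decay alone is not enough.

\begin{Main}\label{C}
There is a complete rotationally symmetric surface of infinite area, with curvature $O((1+d(o,\cdot))^{-2})$, and a function $f\in C_c^\infty$ such that $\cR f\in L^1$ but $P^*f\notin L^1$.
\end{Main}

We prove \eqref{hardy} in Section \ref{sec2} and Theorem \ref{A} in Section \ref{sec3}. Section \ref{sec4} contains a general converse inequality. The remaining statements are proved in Section \ref{sec5}.

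\section{A Hardy inequality for Poisson integrals}\label{sec2}

In Sections \ref{sec2}--\ref{sec4} we assume \eqref{R} and \eqref{E}. All functions are real, and we omit $d\mu$ and $dt$ when no confusion can arise.

\subsection{Auxiliary results}

Let $\cL=L-\partial_t^2$ and $D=(\nabla,\partial_t)$ be the Laplacian and the gradient on $M\times\RR$. A function $w$ is subharmonic if $\cL w\le0$. Put $Z(x,t,s)=B(x,s)\times(t-s,t+s)$.

We call $B=B(x,s)$ \emph{small} if $s\le\rho(x)/8$. Then $\Ric\ge-Ks^{-2}$ on $4B$. The following standard facts hold for small balls, with constants depending only on $n$, $K$ and $p$. Their proofs use the curvature bound only on $4B$.

\begin{enumerate}
\item[(F1)] For $s'\le s$ we have $V(x,2s)\le C(s/s')^nV(x,s')$. For some $\chi>1$,
\[
\fint_B|\varphi-\varphi_B|\le Cs\fint_{2B}|\nabla\varphi|,\qquad
\Big(\fint_B|\varphi-\varphi_B|^{2\chi}\Big)^{1/\chi}\le Cs^2\fint_{2B}|\nabla\varphi|^2 ,
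\]
where $\varphi_B$ is the mean of $\varphi$ on $B$ \cite{Bu,SC}.
\item[(F2)] There is $\phi\in C_c^\infty(B)$ with $0\le\phi\le1$, $\phi=1$ on $\frac12B$, and $s|\nabla\phi|+s^2|L\phi|\le C$ \cite[Theorem 6.33]{CC}.
\item[(F3)] Let $w\ge0$ be continuous and subharmonic on $Z=Z(x,t,s)$, and let $h$ be harmonic on $Z$. Then, for $0<p\le1$ \cite{CY,LS},
\[
w(x,t)^p\le C\fint_Zw^p,\qquad (|h|+s|Dh|)^p(x,t)\le C\fint_Z|h|^p .
\]
\item[(F4)] If $\partial_\tau U+LU=0$ on the closure of $Q=B\times(\tau-s^2,\tau)$, then $s^2|\partial_\tau U(x,\tau)|\le C\fint_Q|U|$. Non-negative solutions satisfy the parabolic Harnack inequality on such cylinders \cite{LY,SC}.
\end{enumerate}

Fix a small $\gamma=\gamma(n,K)\le1/400$. Choose balls $B_i=B(x_i,r_i)$, $r_i=\gamma\rho(x_i)$, which cover $M$ and are such that the balls $\frac15B_i$ are disjoint. The balls $20B_i$ have bounded overlap, and every ball of radius at most $20r_i$ centred in $20B_i$ is small. We take $\gamma$ so small that
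\begin{equation}\label{kappa}
\Ric\ge-(20nr_i)^{-2}\quad\text{on }20B_i .
\end{equation}

Let $\phi_i$ be given by (F2) for $2B_i$, and put $\tilde\rho=2\sum_i\rho(x_i)\phi_i$. Then $\rho\le\tilde\rho\le C_*\rho$ and $|\nabla\tilde\rho|+\rho|L\tilde\rho|\le C$. Fix a smooth $\eta:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. With $C_1=2C_*$, the functions $\zeta_R=\eta(\tilde\rho/(C_*R))$ satisfy
\begin{equation}\label{zeta}
\one_{\{\rho\le R\}}\le\zeta_R\le\one_{\{\rho\le C_1R\}},\qquad R|\nabla\zeta_R|+R^2|L\zeta_R|\le C .
\end{equation}

\begin{Lem}\label{grad}
If $B(x,s)$ is small and $\varphi$ is smooth on $Z=Z(x,t,s)$, then $|D\varphi(x,t)|\le CH$, where $H=s^{-1}\sup_Z|\varphi|+s\sup_Z|\cL\varphi|$.
\end{Lem}

\begin{proof}
For $k\ge1$ let $h_k$ be the harmonic function on $Z_k=Z(x,t,2^{-k}s)$ with $\varphi-h_k\in W^{1,2}_0(Z_k)$. Comparison with a quadratic polynomial in $t$ gives $|\varphi-h_k|\le4^{-k}sH$. By (F3), $|Dh_1|\le CH$ on $Z_2$ and $|D(h_{k+1}-h_k)|\le C2^{-k}H$ on $Z_{k+2}$. Hence $|Dh_k|\le CH$ on $Z_{k+1}$, and the oscillation of $\varphi$ on $Z_{k+1}$ is at most $C2^{-k}sH$. Let $k\to\infty$.
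\end{proof}

For $f\in L^2(M)$ we use the following notation. The field $\cR f$ is an $L^2$ limit of gradients, so $\cR f=\nabla g$ for some $g\in W^{1,2}_{loc}$. Put
\[
v(t)=P_tf,\qquad u(t)=g-\int_0^tv(s)\,ds,\qquad F=|f|+|\cR f| .
\]
Then $u$ and $v$ are harmonic on $M\times(0,\infty)$ and $Du(t)=(\cR v(t),-v(t))$. In $L^2(M)$, this field tends to $(\cR f,-f)$ as $t\to0$ and to $0$ as $t\to\infty$.

The subordination formula
\begin{equation}\label{sub}
P_t=\frac{t}{2\sqrt\pi}\int_0^\infty e^{-t^2/(4\tau)}\,T_\tau\,\tau^{-3/2}\,d\tau
\end{equation}
shows that $P^*f\le M_Lf$, and that $P_{t'}\le(t'/t)P_t$ for $t'\ge t$ in the sense of kernels. Differentiating \eqref{sub} and using $v(t)=P_{t/2}v(t/2)$, we also get
\begin{equation}\label{der}
t^k|\partial_t^kv(t)|\le CP_{t/4}|v(t/2)|,\qquad k=0,1,2 .
\end{equation}

\begin{Lem}\label{tail}
(a) If $B(y,s)$ is small, then $P_t\one_{M\setminus B(y,s)}(y)\le Ct/s$.

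(b) For $k=1,2$ and $\lambda>0$ we have $\iint_{\{\rho\le\lambda t\}}t^{k-1}|\partial_t^kv|\le C_\lambda A(f)$.
\end{Lem}

\begin{proof}
Let $\phi$ be given by (F2) for $B(y,s)$. Then
\[
T_\tau(1-\phi)(y)\le\phi(y)-T_\tau\phi(y)\le\min(1,C\tau/s^2),
\]
and (a) follows from \eqref{sub}. By (a), $P_{t/4}\one_{\{\rho\le\lambda t\}}\le C_\lambda t/(\rho+t)$. Now (b) follows from \eqref{der} and the symmetry of $P_t$.
\end{proof}

The next lemma is the only place where \eqref{E} is used.

\begin{Lem}\label{top}
There are $\Lambda\ge1$ and $C$ with the following property. Let $w\ge0$ be continuous on $M\times(0,\infty)$, with $\sup_{t\ge1}\|w(t)\|_1<\infty$. Suppose that $Lw\le\partial_t^2w$ or $Lw\le-(2t)^{-1}\partial_tw$ in the sense of distributions. Then, for $-2\le\alpha\le1$,
\[
\iint_{\{t>\Lambda\rho\}}w\,t^\alpha\le C\iint_{\{\rho\le t\le\Lambda\rho\}}w\,t^\alpha .
\]
\end{Lem}

\begin{proof}
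For $R>1$ put $\Psi=\zeta_R\tau_{2C_1R}$. Lemma \ref{grad} shows that $|\nabla\tau_{2C_1R}|\le CR$ on $\{R\le\rho\le C_1R\}$. Therefore
\[
0\le\Psi\le CR^2\one_{\{\rho\le C_1R\}},\qquad L\Psi\ge\one_{\{\rho<R\}}-C\one_{\{R\le\rho\le C_1R\}} .
\]
Moreover $L\Psi$ and, by Lemma \ref{grad}, $\nabla\Psi$ are bounded.

Fix a non-negative $\vartheta\in C_c^\infty(1/2,4)$ equal to $1$ on $[1,2]$. Let $\lambda\ge2C_1$ and $T=\lambda R$. We test the inequality for $w$ with $\Psi(x)\vartheta(t/T)$. To justify this, multiply the test function by $1-\eta(2\sum_{i\le k}\phi_i)$ and let $k\to\infty$; these cut-offs have uniformly bounded gradients and Laplacians, and $w$ is integrable on $M\times(T/2,4T)$. In both cases we obtain
\[
\int_T^{2T}\!\!\int_{\{\rho<R\}}w\le\frac{C}{\lambda^2}\int_{T/2}^{4T}\!\int_{\{\rho<R\}}w+C\int_{T/2}^{4T}\!\int_{\{R\le\rho\le C_1R\}}w ,
\]
with $C$ independent of $\lambda$. For $j\in\mathbb Z$ set
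\[
a_j=\int_{2^j}^{2^{j+1}}\!\!\int_{\{\lambda\rho<2^j\}}w,\qquad
b_j=\int_{2^{j-1}}^{2^{j+2}}\!\!\int_{\{2^{j-1}\le\lambda\rho\le C_12^j\}}w .
\]
Then $a_j=0$ if $2^j\le\lambda$, the sequence $2^{-j}a_j$ is bounded, and
\[
a_j\le C\lambda^{-2}(a_{j-1}+a_j+a_{j+1})+Cb_j .
\]
Multiply by $m_j=\min(2^{j\alpha},J4^{-j})$, $J>0$, and sum. The sum $\sum m_ja_j$ is finite, and consecutive weights differ by a factor at most $4$. Thus for a fixed large $\lambda$ the first term can be absorbed. Letting $J\to\infty$ gives $\sum2^{j\alpha}a_j\le C\sum2^{j\alpha}b_j$.

Take $\Lambda=8\lambda$. The sets defining $a_j$ cover $\{t>\Lambda\rho\}$. The sets defining $b_j$ lie in $\{\rho\le t\le\Lambda\rho\}$ and have bounded overlap.
\end{proof}

We now come to unique continuation. Uniqueness from Cauchy data on the boundary of a half-space is familiar from the theory of the fractional Laplacian, see e.g.\ \cite{GSU}. We need a quantitative $L^1$ form whose constants depend only on the Ricci bound.

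\begin{Lem}\label{ucp}
Let $\ell\ge1$ and $\eps>0$. For $B=B_i$, $r=r_i$ and $f\in L^2(M)$,
\[
\int_0^{\ell r}\!\!\int_B|v|\le\eps\int_0^{(\ell+5)r}\!\!\int_{3B}|v|+C_{\ell,\eps}\,r\int_{3B}F .
\]
\end{Lem}

\begin{proof}
Rescale the metric so that $r=1$. Put $I=(-5,\ell+5)$ and
\[
a=\int_{3B}F,\qquad b=\int_0^{\ell+5}\!\!\int_{3B}|v| .
\]
Extend $v$ by zero to $t<0$, and let $X=(\cR f,f)$. Since $-\partial_tv=Lu$, Green's formula on $\{t>\delta\}$ gives, as $\delta\to0$,
\begin{equation}\label{cauchy}
\iint v\,\cL\varphi=\int_MX\cdot D\varphi(\cdot,0),\qquad\varphi\in C_c^\infty(M\times\RR).
\end{equation}

Let $G$ be the Dirichlet Green operator of $\cL$ on $4B\times I$. For $\theta\in C_c^\infty(4B\times I)$, comparison with a quadratic polynomial in $t$ gives $|G\theta|\le C_\ell\|\theta\|_\infty$. By Lemma \ref{grad}, $|DG\theta|\le C_\ell\|\theta\|_\infty$ on $3B\times\{0\}$. Hence the formula
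\[
\int\theta\,d\nu=\int_{3B}X\cdot DG\theta(\cdot,0)
\]
defines a signed measure $\nu$ of total variation at most $C_\ell a$. By \eqref{cauchy} and Weyl's lemma, $h=v-\nu$ is a harmonic function on $3B\times I$. Its $L^1$ norm is at most $b+C_\ell a$ on this set, and at most $C_\ell a$ on the part where $t<0$. From (F3) we get
\[
|h|\le\frac{C_\ell(a+b)}{\mu(B)}\ \text{ on }2B\times(-4,\ell+4),\qquad
|h|\le\frac{C_\ell a}{\mu(B)}\ \text{ on }B\times[-2,-1].
\]

All derivatives $\partial_t^kh$ are harmonic. Applying (F3) $k$ times with $s=1/k$, we see that $|\partial_t^kh|\le(Ck)^kC_\ell(a+b)/\mu(B)$ on $B\times[-2,\ell]$. So, for $x\in B$, the function $h(x,\cdot)$ extends holomorphically to a fixed complex neighbourhood of $[-2,\ell]$, where it is bounded by $C_\ell(a+b)/\mu(B)$. The two-constants theorem yields $\sigma\in(0,1)$, depending only on $\ell$, $n$ and $K$, such that
\[
|h|\le C_\ell\,\mu(B)^{-1}a^\sigma(a+b)^{1-\sigma}\quad\text{on }B\times[0,\ell].
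\]
Therefore $\int_0^\ell\int_B|v|\le C_\ell a+C_\ell a^\sigma(a+b)^{1-\sigma}\le\eps b+C_{\ell,\eps}a$.
\end{proof}

\subsection{Proof of the Hardy inequality}

\begin{Prop}\label{H}
For $f\in L^2(M)$ we have $A(f)\le C\|P^*f\|_1$ and $A(f)\le C\|F\|_1$.
\end{Prop}

\begin{proof}
Since $|f|\le P^*f$ and $|f|\le F$, we may assume that $f\in L^1(M)$. For $0\le\delta\le1$ let $A_\delta=\iint|v|(\rho+t)^{-1-\delta}$. The function $|v|$ is subharmonic, so Lemma \ref{top} gives
\begin{equation}\label{Adelta}
A_\delta\le C\iint_{\{t\le\Lambda\rho\}}|v|\,\rho^{-1-\delta}.
\end{equation}
The case $\delta=0$ is the first claim.

If $\delta>0$, then $A_\delta\le\|f\|_1/\delta<\infty$. Take $\ell=2\Lambda/\gamma$. By \eqref{Adelta}, Lemma \ref{ucp} and bounded overlap,
\[
A_\delta\le C\sum_ir_i^{-1-\delta}\int_0^{\ell r_i}\!\!\int_{B_i}|v|\le C'\eps A_\delta+C_\eps\|F\|_1,
\]
where $C'$ does not depend on $\eps$, and no constant depends on $\delta$. Choose $\eps=1/(2C')$ and let $\delta\to0$.
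\end{proof}

\section{Maximal functions and the proof of Theorem \ref{A}}\label{sec3}

Fix $q=1-\frac1{3n}$. For $x\in2B_i$ define
\[
\cM_i(x)=\sup_{0<d\le10r_i}\Big(\fint_{B(x,d)}(P^*f)^q\Big)^{1/q}.
\]
By (F1) and the Hardy--Littlewood theorem in $L^{1/q}$,
\begin{equation}\label{HL}
\int_{2B_i}\cM_i\le C\int_{12B_i}P^*f .
\end{equation}

\subsection{The Poisson maximal function}

The following lemma is a local form of the argument of Stein and Weiss; compare \cite{MV}.

\begin{Lem}\label{SW}
Let $B=B_i$, $r=r_i$ and $\kappa=(20nr)^{-1}$. The function $(1+\kappa^2t^2)|Du|^q$ is subharmonic on $5B\times(0,5r)$, and
\[
\int_B\sup_{0<t\le r}|v|\le C\int_{10B}F+\frac Cr\int_0^{5r}\!\!\int_{5B}|v| .
\]
\end{Lem}

\begin{proof}
Put $w=|Du|^q$ and $\omega=1+\kappa^2t^2$. We use Bochner's formula, \eqref{kappa}, and the refined Kato inequality $|D|Du||^2\le\frac n{n+1}|D^2u|^2$ for harmonic functions in dimension $n+1$. Where $w>0$ they give
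\[
-\cL w\ge\frac{q-1+1/n}{q}\,\frac{|Dw|^2}{w}-q\kappa^2w\ge\frac{|Dw|^2}{2nw}-\kappa^2w .
\]
Consequently, for $t\le5r$,
\[
-\cL(\omega w)\ge\Big(\omega''-\frac{2n\omega'^2}{\omega}-\kappa^2\omega\Big)w\ge\kappa^2\big(1-(8n+1)\kappa^2t^2\big)w\ge0 .
\]
A continuous non-negative function which is subharmonic where it is positive is subharmonic. This proves the first claim.

For the second claim, replace $f$ by $P_\delta f$ and let $\delta\to0$ at the end. Thus we may assume that $u$ is smooth up to $t=0$. Let $w_0$ be the product of $w(\cdot,0)$ and a continuous cut-off between $\one_{3B}$ and $\one_{4B}$. The function $(\omega w-P_tw_0)_+$, extended by zero to $t\le0$, is continuous and subharmonic on $3B\times(-\infty,3r)$. By (F3) and Jensen's inequality,
\[
\sup_{0<t\le r}|Du|^q\le P^*w_0+C\Big(\frac1{r\mu(B)}\int_0^{3r}\!\!\int_{3B}|Du|\Big)^q\quad\text{on }B .
\]
Since $P^*$ is bounded on $L^{1/q}(M)$ with a constant depending only on $q$ \cite{St}, we get
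\begin{equation}\label{SW1}
\int_B\sup_{0<t\le r}|Du|\le C\int_{4B}F+\frac Cr\int_0^{3r}\!\!\int_{3B}|Du| .
\end{equation}

It remains to bound the horizontal part of the last integral. For $x\in3B$,
\[
\int_0^{3r}|\nabla u(x,t)|\,dt\le3r|\nabla u(x,3r)|+\int_0^{3r}t|\nabla v(x,t)|\,dt .
\]
By (F3), $t|\nabla v(x,t)|\le C\fint_{Z(x,t,t/2)}|v|$. Hence the last term has integral over $3B$ at most $C\int_0^{5r}\int_{5B}|v|$. By (F3), the definition of $u$, and the Poincar\'e inequality,
\[
r|\nabla u(x,3r)|\le C\fint_{5B\times(r,5r)}|u-g_{5B}|\le Cr\fint_{10B}|\cR f|+C\int_0^{5r}\!\!\fint_{5B}|v| .
\]
Inserting these bounds in \eqref{SW1} completes the proof.
\end{proof}

\begin{Prop}\label{poisson}
For $f\in L^2(M)$ we have $\|P^*f\|_1\le C\|F\|_1$.
\end{Prop}

\begin{proof}
On $B_i$ we have $P^*f\le\sup_{t\le r_i}|v|+\int_{r_i}^\infty|\partial_tv|\,dt$. Integrate over $B_i$ and sum. Lemmas \ref{SW} and \ref{tail}(b) give $\|P^*f\|_1\le C\|F\|_1+CA(f)$. Now apply Proposition \ref{H}.
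\end{proof}

\subsection{The heat maximal function}

Theorem \ref{A} follows from Proposition \ref{poisson} and the next statement.

\begin{Prop}\label{heat}
For $f\in L^2(M)$ we have $\|M_Lf\|_1\le C\|P^*f\|_1$.
\end{Prop}

\begin{proof}
Assume that $P^*f\in L^1$. With $\Lambda$ from Lemma \ref{top}, put
\[
m(x)=\sup_{0<t<2\Lambda\rho(x)}|T_{t^2}f(x)| .
\]

\textbf{Step 1.} We bound $m$ in terms of $v$. Let $x\in B=B_i$, $r=r_i$, $t<2\Lambda\rho(x)$, and $s_0=\gamma t/(4\Lambda)$. For $\varphi\in L^2(M)$ apply (F4) $k$ times on cylinders of radius $s_0/k$. This gives
\[
|L^kT_{t^2}\varphi(x)|\le(Ck/s_0)^{2k}\sup_{B(x,s_0)\times(t^2-s_0^2,t^2]}T_\tau|\varphi|,\qquad k\ge0,
\]
with $0^0=1$. By the Harnack inequality, the supremum is at most $CT_\tau|\varphi|(x)$ for all $\tau\in[2t^2,3t^2]$. By \eqref{sub}, it is at most $CP_t|\varphi|(x)$.

For $s>0$, the spectral theorem gives the $L^2$ expansion
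\[
T_{t^2}f=e^{s\sqrt L}T_{t^2}v(s)=\sum_{k\ge0}\frac{s^{2k}}{(2k)!}L^kT_{t^2}v(s)-\sum_{k\ge0}\frac{s^{2k+1}}{(2k+1)!}L^kT_{t^2}(\partial_tv)(s).
\]
Let $\eps t\le s\le2\eps t$, where $\eps$ is a small constant such that also $\eps t\le r$. By the preceding estimate, both series converge geometrically and uniformly near $x$. Using \eqref{der} we obtain
\[
|T_{t^2}f(x)|\le CP_t\big(|v(s)|+s|\partial_tv(s)|\big)(x)\le CP_{s/2}|v(s/2)|(x).
\]
Averaging in $s$ shows that, on $B$,
\begin{equation}\label{split}
m\le C\sup_{0<s\le r}P_s\big(\one_{2B}|v(s)|\big)+C\int_0^rP_s\big(\one_{M\setminus2B}|v(s)|\big)\frac{ds}s .
\end{equation}

\textbf{Step 2.} We show that the first term in \eqref{split} is at most $C\cM_i$. Fix $x\in B$ and $s\le r$. Split $\one_{2B}|v(s)|$ into a piece $\varphi_1$ supported in $B(x,4s)$ and pieces $\varphi_j$, $j\ge2$, supported in $B(x,2d)\setminus B(x,d)$, where $d=2^js\le3r$. Then
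\begin{equation}\label{pieces}
P_s\varphi_j(x)\le\frac{C2^{-j}}{V(x,2^js)}\int\varphi_j .
\end{equation}
For $j=1$ this follows from (F3) and the $L^1$ contractivity of $P_t$. For $j\ge2$, Lemma \ref{tail}(a) shows that $P_t\varphi_j\to0$ uniformly on $B(x,d/2)$ as $t\to0$. So the odd extension of $P_t\varphi_j$ is harmonic on $B(x,d/2)\times\RR$. By (F3), $|\partial_tP_t\varphi_j(x)|\le C(dV(x,d))^{-1}\int\varphi_j$ for $0\le t\le s$, which gives \eqref{pieces}.

For $y$ in the support of $\varphi_j$, (F3) and (F1) give
\[
|v(y,s)|^q\le C\fint_{B(y,s/2)}(P^*f)^q\le C2^{jn}\cM_i(x)^q .
\]
Write $|v|\le|v|^{1-q}(P^*f)^q$ and note that $n(1-q)/q\le1/2$. We get $\int\varphi_j\le C2^{j/2}V(x,2^js)\cM_i(x)$. Summing \eqref{pieces} over $j$ proves the claim.

\textbf{Step 3.} If $x\in B_i$ and $y\notin2B_i$, then $d(x,y)\ge c\rho(y)$. By bounded overlap and Lemma \ref{tail}(a),
\[
\sum_{i:\,y\notin2B_i}P_s\one_{B_i}(y)\le\frac{Cs}{\rho(y)+s}.
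\]
So the second term in \eqref{split}, integrated over $B_i$ and summed over $i$, is at most $CA(f)$. Together with Step 2, \eqref{HL} and Proposition \ref{H}, this gives $\|m\|_1\le C\|P^*f\|_1$.

\textbf{Step 4.} Let $w(t)=|LT_{t^2}f|$. Then $Lw\le-(2t)^{-1}\partial_tw$. By (F4) with $s=\gamma$ we have $\|w(t)\|_1\le C\|f\|_1$ for $t\ge1$. For $x\in B_i$ and $\rho(x)\le t\le\Lambda\rho(x)$, (F4) gives $w(x,t)\le Cr_i^{-2}\fint_{2B_i}m$. Lemma \ref{top} with $\alpha=1$ now yields
\[
\iint_{\{t>\Lambda\rho\}}w\,t\le C\iint_{\{\rho\le t\le\Lambda\rho\}}w\,t\le C\|m\|_1 .
\]
Since $M_Lf\le m+2\int_{\Lambda\rho}^\infty w\,t\,dt$, the proof is complete.
\end{proof}

\begin{Rem}\label{nt}
By (F3), the non-tangential maximal function
\[
\sup\{|P_tf(y)|:\ t>0,\ d(x,y)<\min(t,\gamma\rho(x))\}
\]
is at most $C\cM_i(x)$ on $B_i$. By \eqref{HL}, it can replace $P^*f$ in Theorems \ref{A} and \ref{B}.
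\end{Rem}

\section{The converse inequality}\label{sec4}

\subsection{Assumptions and auxiliary results}

In this section $\rho=1+d(o,\cdot)$ for some $o\in M$. We add the following ball covering condition: there is $N_0$ such that
\begin{equation}\tag{BC}\label{BC}
\text{for each $R\ge1$, the set $\{R\le\rho<2R\}$ is covered by $N_0$ balls of radius $R/8$.}
\end{equation}
By (F1), each such annulus then contains boundedly many of the points $x_i$. Hence
\begin{equation}\label{radii}
\sum_{i:\,\rho(x_i)\le R}r_i\le CR .
\end{equation}

\begin{Thm}\label{conv}
Assume \eqref{R}, \eqref{E} and \eqref{BC} with $\rho=1+d(o,\cdot)$. Then $\|f\|_1+\|\cR f\|_1\le C\|P^*f\|_1$ for all $f\in L^2(M)$.
\end{Thm}

The first lemma uses only \eqref{R}. Its proof is the truncation argument of \cite{BG}.

\begin{Lem}\label{trunc}
Let $\Omega\subset M$ be bounded and open, and let $\psi\in W^{1,2}_0(\Omega)$ with $L\psi\in L^2(\Omega)$. Then $\int_{B_i}|\nabla\psi|\le Cr_i\|L\psi\|_{L^1(\Omega)}$ for every $i$.
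\end{Lem}

\begin{proof}
Normalize so that $\|L\psi\|_{L^1(\Omega)}=1$, and write $B=B_i$, $r=r_i$. Testing with truncations of $\psi$ gives
\[
\int_{\{a<\psi<b\}}|\nabla\psi|^2\le b-a\qquad\text{for all }a<b .
\]
Let $c$ be a median of $\psi$ on $B$, and let $k_0=r^2/\mu(B)$. The functions $\min((\psi-c)_\pm,k)$ vanish on half of $B$. The second inequality in (F1), applied to them, shows that
\[
\mu(B\cap\{|\psi-c|>k\})\le C(k_0/k)^\chi\mu(B).
\]
Split $B$ into the set where $|\psi-c|\le k_0$ and the sets where $2^{j-1}k_0<|\psi-c|\le2^jk_0$, $j\geq 1$. By the Cauchy--Schwarz inequality,
\[
\int_B|\nabla\psi|\le C\sum_{j\ge0}\big(2^{-j\chi}\mu(B)\big)^{1/2}(2^jk_0)^{1/2}\le Cr. \qedhere
\]
\end{proof}

\begin{Lem}\label{high}
For $f\in L^2(M)$ we have $\iint_{\{t\ge\gamma\rho/4\}}|\nabla v|\le CA(f)$.
\end{Lem}

\begin{proof}
Fix $t$ and put $R=4t/\gamma$ and $S_t=\{R\le\rho\le C_1R\}$. Apply Lemma \ref{trunc} to $\psi=\zeta_Rv(t)\in C_c^\infty(M)$. By \eqref{radii} and \eqref{zeta},
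\[
\int_{\{\rho\le R\}}|\nabla v(t)|\le CR\|L\psi\|_1\le C\int_{\{\rho\le C_1R\}}t|\partial_t^2v|+C\int_{S_t}\Big(|\nabla v|+\frac{|v|}t\Big).
\]
Integrate in $t$. The first term is handled by Lemma \ref{tail}(b). For $x\in S_t$ we have $t\simeq\rho(x)$, and $B(x,t/2)$ is small. So $|\nabla v|+|v|/t\le Ct^{-1}\fint_{Z(x,t,t/2)}|v|$ by (F3), and the second term also contributes at most $CA(f)$.
\end{proof}

The last lemma combines a stopping time argument in the style of \cite{FS} with the Rellich identity on a Lipschitz domain, as in \cite{JK}.

\begin{Lem}\label{rellich}
Suppose that $u$ is smooth up to $t=0$. For $B=B_i$ and $r=r_i$,
\[
\int_B|\cR f|\le C\int_{12B}P^*f+C\int_{r/2}^\infty\!\int_{3B}|\nabla v| .
\]
\end{Lem}

\begin{proof}
Define
\[
N(x)=\sup_{d(x,y)<t<r}\big(|v|+t|\nabla v|\big)(y,t),\qquad \beta=\sup_{2B}|Du(\cdot,r)| .
\]
By (F3), $N\le C\cM_i$ on $2B$. The subharmonicity in Lemma \ref{SW} and (F3) give $\beta\mu(B)\le Cr^{-1}\int_{r/2}^{3r/2}\int_{3B}|Du|$. Also $|Du(t)|\le P^*f+\int_t^\infty|\nabla v|$ almost everywhere, because $\nabla u(t)\to0$ in $L^2$. In view of \eqref{HL}, it suffices to prove that
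\begin{equation}\label{goal}
\int_B|\cR f|\le C\beta\mu(B)+C\int_{2B}N .
\end{equation}

For $\lambda>0$ let $N_\lambda=\min(N,\lambda)$ and $z(x)=\min(r,\operatorname{dist}(x,\{N\le\lambda\}))$. If $x\in2B$ and $z(x)<t<r$, then $(x,t)$ lies in the cone over $x$ and in the cone over a point where $N\le\lambda$. Hence
\begin{equation}\label{cone}
|v(x,t)|\le N_\lambda(x),\qquad|\nabla u(x,t)|\le\beta+N_\lambda(x)\log(r/t).
\end{equation}
In particular, $|v(x,z(x))|\le N_\lambda(x)+\beta$ on $2B$.

Put $e=|\nabla u|^2-v^2$ and $W=-2v\nabla u$. Since $u$ is harmonic, $\partial_te=\operatorname{div}W$. Let $\xi$ be a Lipschitz cut-off between $\one_B$ and $\one_{2B}$ with $|\nabla\xi|\le C/r$. Integrating $\xi^2\partial_te$ over $\{z(x)<t<r\}$ gives
\[
\int\xi^2e(\cdot,z)=\int\xi^2e(\cdot,r)-\int\xi^2\,W(\cdot,z)\cdot\nabla z+\int\nabla(\xi^2)\cdot\int_z^rW\,dt .
\]
We have $|W\cdot\nabla z|\le\frac12|\nabla u|^2+2v^2$. By \eqref{cone}, $r^{-1}\int_z^r|W|\,dt\le C(\beta^2+N_\lambda^2)$ on $2B$. Since $z=0$ on $\{N\le\lambda\}$, it follows that
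\[
\int_{B\cap\{N\le\lambda\}}|\cR f|^2\le\int\xi^2|\nabla u(\cdot,z)|^2\le C\beta^2\mu(B)+C\int_{2B}N_\lambda^2 .
\]
Therefore
\[
\mu(B\cap\{|\cR f|>\lambda\})\le\mu(B\cap\{N>\lambda\})+\frac C{\lambda^2}\Big(\beta^2\mu(B)+\int_{2B}N_\lambda^2\Big).
\]
Integrate over $\lambda>\beta$ and use $\int_0^\infty\lambda^{-2}N_\lambda^2\,d\lambda=2N$. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}

We have $|f|\le P^*f$ and $P^*P_\delta f\le P^*f$. By Fatou's lemma we may replace $f$ by $P_\delta f$, so that $u$ is smooth up to $t=0$. Sum the inequality of Lemma \ref{rellich} over $i$, noting that $r_i/2\ge\gamma\rho/4$ on $3B_i$. Lemma \ref{high} and Proposition \ref{H} give
\[
\|\cR f\|_1\le C\|P^*f\|_1+CA(f)\le C\|P^*f\|_1 . \qed
\]

\section{Applications}\label{sec5}

\subsection{Manifolds with ends}

\begin{proof}[Proof of Theorem \ref{B}]
Fix $o\in M$ and let $\rho=1+d(o,\cdot)$. Condition \eqref{R} follows from \eqref{ends}, and \eqref{BC} follows from the doubling property of the $M_j$. By Theorems \ref{A} and \ref{conv}, it remains to check \eqref{E}. It is enough to do so for large $R$. We write $G_\Omega$ for the Dirichlet Green operator of $\Omega$.

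\textbf{Step 1.} Let $\Omega\subset B(o_j,R)$ be open in $M_j$. A connected non-compact doubling manifold satisfies the reverse doubling condition. Hence, by \eqref{ends}, there is $\lambda$ such that
\[
T_{\lambda^2R^2}\one_\Omega(x)\le C\,\frac{V(x,2R)}{V(x,\lambda R)}\le\frac12,\qquad x\in\Omega .
\]
Iterating this bound for the Dirichlet semigroup gives $G_\Omega1\le2\lambda^2R^2$. By symmetry, $G_\Omega$ has norm at most $2\lambda^2R^2$ on $L^1(\Omega)$.

\textbf{Step 2.} On $M$ take $\tau_R=G_{\Omega_R}1$. By duality it suffices to prove that $\int\psi\le CR^2$ whenever $\psi=G_{\Omega_R}\theta$, with $0\le\theta\in C_c^\infty(\Omega_R)$ and $\int\theta=1$.

Choose smooth functions $0\le\chi_j\le1$ supported in $E_j$, and a connected set $Y$ which is a finite union of the balls $B_i$, such that $\chi_j=1$ on $E_j\setminus Y$ and $Y$ contains $M\setminus\bigcup_jE_j$. Let $R$ be so large that $\overline Y\subset\Omega_R$. By Lemma \ref{trunc} and the Poincar\'e inequality, there is a number $c\geq 0$ such that
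\begin{equation}\label{neck}
\int_Y\big(|\nabla\psi|+|\psi-c|\big)\le C ,
\end{equation}
with $C$ independent of $R$ and $\theta$.

Define $\psi_j$ on $M_j$ by $\psi_j=c+\chi_j(\psi-c)$ on $E_j$ and $\psi_j=c$ on $K_j$. The set $U_j=K_j\cup(\Omega_R\cap E_j)$ is open in $M_j$ and lies in $B(o_j,R+C)$. We have $\psi_j\in W^{1,2}_0(U_j)$ and, in $U_j$,
\[
L\psi_j=\chi_j\theta-2\nabla\chi_j\cdot\nabla\psi+(\psi-c)L\chi_j .
\]
By \eqref{neck}, this function has $L^1$ norm at most $C$. Step 1 gives $\|\psi_j\|_{L^1(M_j)}\le CR^2$. In particular $c\le CR^2$, because $K_j$ has positive measure. Using \eqref{neck} again,
\[
\int_M\psi\le\int_Y\psi+\sum_j\|\psi_j\|_{L^1(M_j)}\le CR^2. \qedhere
\]
\end{proof}

\begin{Rem}\label{compact}
Theorem \ref{B} also holds when some of the $M_j$ are products $\RR^{n_j}\times N_j$ with $N_j$ compact and connected, of arbitrary curvature.
\end{Rem}

\begin{proof}
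We show that for these products the local statements above hold on balls of every radius, although \eqref{R} may fail. Fix such a factor $\RR^{n_j}\times N$. It is doubling, has two-sided Gaussian bounds, and satisfies (F1)--(F4) at all scales. Indeed, its heat kernel is a product and therefore has Gaussian gradient bounds. At large scales the cut-offs in (F2) can be taken to depend only on the Euclidean variable. Apart from (F1)--(F4), curvature entered only through the first claim of Lemma \ref{SW}. That claim was used for the bound on $\beta$ in Lemma \ref{rellich}, and for \eqref{SW1}.

The bound on $\beta$ follows directly from (F1) and (F3). They give
\[
|Du(x,r)|\le Cr^{-1}\fint_{Z(x,r,r/4)}|u-c|\le C\fint_{Z(x,r,r/2)}|Du|
\]
for a suitable constant $c$.

It remains to prove \eqref{SW1} on a ball $B=B_i$ of large radius $r$ lying in such an end, with larger dilates of $B$ on the right. These dilates are harmless after decreasing $\gamma$. Let $\bar u$ be the mean of $u$ over $N$, and put $u'=u-\bar u$. The function $\bar u$ is harmonic in the Euclidean variables, so the proof of \eqref{SW1} applies to it. We have to estimate $Du'$. Let $B^*$ denote a fixed large dilate of $B$.

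Let $\phi$ be a cut-off in the Euclidean variable, equal to $1$ on $8B$ and supported in $9B$, with $|\nabla\phi|\le C/r$. Let $u''$ be the Poisson integral of $\phi g'$ on $\RR^{n_j}\times N$, where $g'=u'(\cdot,0)$. The odd extension of $u'-u''$ is harmonic on $8B\times\RR$. The Poincar\'e inequality on $N$ gives
\[
\|g'\|_{L^1(B^*)}\le C\|\cR f\|_{L^1(B^*)},\qquad \|u'(t)\|_{L^1(B^*)}\le C\|Du(t)\|_{L^1(B^*)} ,
\]
after a fixed enlargement of the ball on the right. Thus, by (F3), $u'-u''$ satisfies \eqref{SW1}, and its gradient is bounded on $3B\times[0,3r]$ by $C\mu(B)^{-1}$ times the right-hand side of \eqref{SW1}.

On functions of mean zero over $N$ the Poisson semigroup decays exponentially in $L^1$. The same is true of its first and second derivatives for $t\geq1$, by (F3) at a fixed scale. Hence
\[
\int\sup_{t\ge s}|Du''|+\int_0^\infty\!\!\int|Du''|\le C_s\|\nabla(\phi g')\|_1+C_s\|\phi g'\|_1\le C_s\|\cR f\|_{L^1(B^*)}
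\]
for each fixed $s>0$. Here, for $t\le1$, we used $\|Du''(t)\|_1\le C\log(2/t)\|\phi g'\|_{W^{1,1}}$. This follows from $\|D^2u''(t)\|_1\le Ct^{-1}\|\phi g'\|_{W^{1,1}}$, which holds because $\RR^{n_j}\times N$ has bounded geometry.

The Ricci curvature is bounded below by a constant. So for a fixed small $s$ the proof of \eqref{SW1} applies to $u'$ on balls of radius $s$. Summing over a cover of $B$ by such balls controls $\sup_{t\le s}|Du'|$. The resulting error $\int_0^{3s}\int_{2B}|Du'|$ is bounded by the two preceding estimates. This proves \eqref{SW1} for $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dual}]
By Theorem \ref{B}, the map $f\mapsto(f,\cR f)$ identifies $H^1_L(M)$ with a closed subspace of $L^1(M)\oplus L^1(M;TM)$. The first claim follows from the Hahn--Banach theorem. For the symmetric manifold it is proved in \cite[Section 1.3]{PS} that $H^1_L(M)=H^1_{at}(\mu;h_+,h_-;2)$, and that the dual of this space is $BMO(\mu;h_+,h_-;2)$. This gives the second claim.
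\end{proof}

\subsection{Cancellation and a counterexample}

Suppose that the Ricci curvature of $M$ is bounded below, and let $h$ be a bounded harmonic function on $M$. Then $P_th=h$. If $f\in L^2(M)$ and $P^*f\in L^1(M)$, then $P_tf\to0$ in $L^2$, and hence in $L^1$ by dominated convergence. Therefore
\begin{equation}\label{cancel}
\int_Mfh=\lim_{t\to\infty}\int_M(P_tf)h=0 .
\end{equation}
So, under \eqref{R} and \eqref{E}, the integrability of $f$ and $\cR f$ forces cancellation against every bounded harmonic function. Without \eqref{E}, this can fail even for $h=1$.

\begin{proof}[Proof of Theorem \ref{C}]
Equip $\RR^2$ with the metric $dr^2+m(r)^2d\theta^2$. Here $m$ is smooth and positive for $r>0$, $m(r)=r$ near $0$, and
\[
m(r)=r^{-2+\sin(20\log\log r)}\qquad\text{for }r\ge10 .
\]
For large $r$ we have $r|m'|+r^2|m''|\le Cm$. Thus the curvature $-m''/m$ is $O(r^{-2})$, and $m$ varies by a bounded factor on each interval $[r/2,2r]$. Since $m(r)=1/r$ along a sequence tending to infinity, the area is infinite. Moreover $e^{-\pi/10}>0.73$, so for each large $r$ there is $r'\in[r^{0.73},r]$ with $m(r')=(r')^{-3}$. Consequently
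\[
\int_1^r\frac{ds}{m(s)}\ge c(r')^4\ge cr^{2.9}.
\]
Hence there is a Lipschitz function $\phi_r$, equal to $1$ on $B(o,1)$ and to $0$ outside $B(o,r)$, with $\|\nabla\phi_r\|_2^2\le Cr^{-2.9}$.

Let $f\ge0$ be a non-zero smooth radial function supported in $B(o,1)$. By \eqref{cancel} with $h=1$, we have $P^*f\notin L^1$. On the other hand, $\cR f=\nabla g$, where $g$ is smooth and radial and $Lg=\sqrt Lf$. The divergence theorem gives
\[
\|\cR f\|_1=\int_0^\infty|\Phi(r)|\,dr,\qquad\Phi(r)=\int_{B(o,r)}\sqrt Lf .
\]
Since $T_\tau1=1$, for $r>1$ we have
\[
\Phi(r)=\frac1{2\sqrt\pi}\int_0^\infty\big\langle f,T_\tau\one_{M\setminus B(o,r)}\big\rangle\,\tau^{-3/2}\,d\tau .
\]
The inner product is non-negative and at most $\|f\|_1$. It is also at most
\[
\|f\|_\infty\iint(\phi_r(x)-\phi_r(y))^2\,T_\tau(x,y)\,d\mu(x)\,d\mu(y)\le2\tau\|f\|_\infty\|\nabla\phi_r\|_2^2 .
\]
Therefore $|\Phi(r)|\le Cr^{-1.45}$ for large $r$, and $\cR f\in L^1$.
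\end{proof}

This surface satisfies \eqref{R} and \eqref{BC} with $\rho=1+d(o,\cdot)$, because $m$ is bounded. So \eqref{E} cannot be dropped from Theorem \ref{A}, even when \eqref{BC} holds.

\end{document}
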